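\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\operatorname{id}}

\title[Optimal Radius for the Universal Generating Function]{The Optimal Radius of Convergence of the Universal Generating Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tree part of the Kontsevich star product is a formal generating function for the local symplectic groupoid of a Poisson structure $\alpha$. We prove that it converges at $x$ whenever $|\epsilon|(\|p_1\|+\|p_2\|)\sum_k\|D^k\alpha(x)\|R^k/k!\leq R$ for some $R>0$. This covers all real analytic Poisson structures, and the constant is optimal for every norm in every dimension $d\geq2$. On half of this radius the series converges absolutely tree by tree. At a nondegenerate point, convergence of the generating function and of its differential forces the Taylor series of $\alpha$ to converge.
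\end{abstract}

\maketitle

\section*{Introduction}

Let $\alpha$ be a Poisson structure on an open subset $U$ of $\R^d$. Cattaneo, Dherin and Felder \cite{CDF} extracted from the Kontsevich star product \cite{Ko} the {\bf universal generating function}
\begin{equation}\label{S}
S_\epsilon(p_1,p_2,x)=\langle p_1+p_2,x\rangle+\sum_{n\geq1}\epsilon^nS_n(p_1,p_2,x),\qquad
S_n=\frac1{n!}\sum_{\Gamma\in T_{n,2}}W_\Gamma\hat B_\Gamma .
\end{equation}
The graph of $dS_\epsilon$ is the multiplication of a formal symplectic groupoid, with source and target
$$s(p,q)=\nabla_{p_2}S_\epsilon(p,0,q),\qquad t(p,q)=\nabla_{p_1}S_\epsilon(0,p,q).$$
For linear $\alpha$, \eqref{S} is the Baker--Campbell--Hausdorff (BCH) series.

Dherin \cite{D} proved convergence when $|\partial^\beta\alpha^{ij}(x)|\leq M^{|\beta|+1}$, with the stated domain $0\leq\epsilon<1$, $\|p_i\|\leq1/(64eM^2)$. He also identified the groupoid with that of Karasev and Maslov \cite{KM}. His hypothesis makes the Taylor series of $\alpha$ entire of exponential type, so it excludes most analytic structures. Later Cabrera \cite{Ca}, extending \cite{CD}, showed that \eqref{S} is always the Taylor series of a smooth generating function, built from flows and implicit functions. For analytic $\alpha$ this gives convergence near $p_1=p_2=0$, but no radius. Here we find the best radius in terms of the Taylor coefficients of $\alpha$.

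Fix any norm on $\R^d$. Covectors carry the dual norm, and $\|D^k\alpha(x)\|$ is the norm of $D^k\alpha(x)$ as a multilinear form in $k$ vectors and two covectors. Put
$$\|\alpha\|_{x,R}=\sum_{k\geq0}\frac{\|D^k\alpha(x)\|}{k!}R^k .$$
This is finite for some $R>0$ exactly when the Taylor series of $\alpha$ at $x$ converges.

\begin{Theorem}
Let $\alpha$ be a smooth Poisson structure on $U$, and let $x\in U$ and $R>0$.
\begin{enumerate}
\item[(a)] If $\|\alpha\|_{x,R}$ is finite and
\begin{equation}\label{domain}
|\epsilon|\,\big(\|p_1\|+\|p_2\|\big)\,\|\alpha\|_{x,R}\leq R,
\end{equation}
then
$$\sum_{n\geq1}|\epsilon^nS_n(p_1,p_2,x)|\leq R\min(\|p_1\|,\|p_2\|).$$
If $\alpha$ is real analytic, so is $S_\epsilon$ near each point where \eqref{domain} is strict.
\item[(b)] The domain is optimal. For every $d\geq2$, every norm and every $C>1$, replacing the right side of \eqref{domain} by $CR$ allows divergence. This happens for polynomial $\alpha$, and with any prescribed positive ratio $\|p_1\|/\|p_2\|$.
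\item[(c)] If the left side of \eqref{domain} is at most $R/2$, then $\sum_n\frac{|\epsilon|^n}{n!}\sum_\Gamma|W_\Gamma\hat B_\Gamma|<\infty$.
\item[(d)] Suppose that $\alpha(x)$ is invertible and $\epsilon\neq0$. The series $S_\epsilon(\cdot,\cdot,x)$ and $\nabla_xS_\epsilon(\cdot,\cdot,x)$ both converge near $p_1=p_2=0$ if and only if the Taylor series of $\alpha$ at $x$ converges.
\end{enumerate}
\end{Theorem}

The Theorem follows from Propositions \ref{Convergence}--\ref{Converse} and Corollary \ref{analytic}. Proposition \ref{Target} shows that, with the same radius, $s$ and $t$ are the end points of the trajectories used by Karasev and Maslov.

To compare with \cite{D}, assume $\|D^k\alpha(x)\|\leq M^{k+1}$, which is the bound that Lemma 1 of \cite{D} needs, and let $|\epsilon|\leq1$. With $R=1/M$, part (a) gives convergence for $\|p_i\|\leq1/(2eM^2)$. Part (c) gives convergence tree by tree, as in \cite{D}, for $\|p_i\|\leq1/(4eM^2)$. If only the components $\partial^\beta\alpha^{ij}$ are bounded, the radius must depend on $d$. Example \ref{dimension} determines it up to an absolute factor.

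We majorize a Hamilton--Jacobi equation for $S_\epsilon$. This is a nonlinear form of the classical differential equation estimate for the BCH series; see \cite{La} for its history, and for better constants in the linear case. To reach the optimal constant we need a bound on the tree coefficients of the target map that retains their cancellations.

The norm $\|\alpha\|_{x,R}$ in (a) cannot be replaced by the supremum of $\|\alpha\|$ on the complex ball (Example \ref{sup}). We do not know whether (c) holds on the whole domain \eqref{domain}.

\subsection*{Organization of the article}
Section \ref{formal} recalls the formal identities that we use. Section \ref{targetsec} estimates the source and target maps. Section \ref{main} proves convergence on the domain \eqref{domain}, and Section \ref{trees} treats convergence tree by tree. Section \ref{optimal} contains the divergent examples and the converse.

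\section{The formal groupoid and Karasev's solution}\label{formal}

In this section all identities are between formal series in $\epsilon$. We write $S=S_\epsilon$ and $(\alpha p)^i=\alpha^{ij}p_j$. We use the following facts from \cite[Theorem 1 and Proposition 1]{CDF}. The term $S_n$ is homogeneous of degree $n+1$ in $(p_1,p_2)$ and of degree $n$ in $\alpha$. We have $S_1=\langle p_1,\alpha p_2\rangle$ and
\begin{equation}\label{parallel}
S(ap,bp,x)=(a+b)\langle p,x\rangle,\qquad a,b\in\R.
\end{equation}
Finally, $q_i=\nabla_{p_i}S(p_1,p_2,x)$ and $p_3=\nabla_xS(p_1,p_2,x)$ satisfy the groupoid identities
\begin{equation}\label{groupoid}
t(p_1,q_1)=t(p_3,x),\qquad s(p_1,q_1)=t(p_2,q_2),\qquad s(p_2,q_2)=s(p_3,x).
\end{equation}

The next Lemma is the identification with Karasev's solution, known from \cite{D,CD}. We include a proof to fix the normalization.

\begin{Lemma}\label{Karasev}
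Let $X(y)=X(y;p,q)$ be the formal solution of
\begin{equation}\label{trajectory}
X'=\epsilon\,\alpha(X)p,\qquad \frac12\int_{-1}^1X(y)\,dy=q .
\end{equation}
Then $s(p,q)=X(-1)$ and $t(p,q)=X(1)$. For $0<a<1$, the mean of $X$ over $[1-2a,1]$ is $\nabla_{p_1}S(ap,(1-a)p,q)$.
\end{Lemma}

\begin{proof}
Put $Q_a=s(ap,\cdot)^{-1}$ and $\Phi_a=t(ap,\cdot)\circ Q_a$. Take $p_1=ap$ and $p_2=bp$. Differentiating \eqref{parallel} gives $p_3=(a+b)p$ and $aq_1+bq_2=(a+b)x$. With $x_0=s(p_3,x)$, the identities \eqref{groupoid} read
$$q_2=Q_b(x_0),\qquad q_1=Q_a(\Phi_b(x_0)),\qquad \Phi_a\circ\Phi_b=\Phi_{a+b}.$$
Since $\Phi_a=\id+2a\epsilon\alpha p+O(a^2)$, the family $\Phi_a$ is the flow of $2\epsilon\alpha p$. Moreover $aQ_a\circ\Phi_b+bQ_b=(a+b)Q_{a+b}$. The derivative at $a=0$ gives $\partial_b(bQ_b)=\Phi_b$, so $bQ_b=\int_0^b\Phi_c\,dc$. All claims follow, with $X(y)=\Phi_{(1+y)/2}(s(p,q))$.
\end{proof}

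The function $\langle p,X\rangle$ is constant, so $\langle p,s(p,q)\rangle=\langle p,t(p,q)\rangle=\langle p,q\rangle$. Thus \eqref{groupoid} yields the {\bf Hamilton--Jacobi equations}
\begin{equation}\label{HJ}
\langle p_1,\nabla_{p_1}S\rangle=\langle p_1,t(\nabla_xS,x)\rangle,\qquad
\langle p_2,\nabla_{p_2}S\rangle=\langle p_2,s(\nabla_xS,x)\rangle .
\end{equation}
Such equations are standard for Lagrangian bisections; see for instance \cite{BC}.

\section{The source and target maps}\label{targetsec}

Fix $x$ and write $\varphi(r)=\|\alpha\|_{x,r}=\sum a_kr^k$. Consider a formal series $F=\sum\epsilon^nF_{nk}(\xi,\dots,\xi)$ in $\xi\in\R^d$, where the $F_{nk}$ are symmetric $k$-linear maps into a normed space. We write $F\ll\sum f_{nk}\epsilon^nr^k$ if $\|F_{nk}\|\leq f_{nk}$ for all $n,k$. Symmetrization does not increase norms, so this relation is compatible with sums and multilinear contractions. If $F\ll f$ is scalar, then $\nabla_\xi F\ll\partial_rf$. Also $D^j\alpha(x+\xi)\ll\varphi^{(j)}(r)$.

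Our majorants will solve fixed point equations with nonnegative coefficients. Such a series is the limit of the iterates starting from $0$. Its sum is therefore bounded by any nonnegative supersolution.

Put $c_1=1/3$ and $c_j=1/(j+1)$ for $j\neq1$, and let
\begin{equation}\label{g}
g(r,L)=\sum_{j\geq0}c_j\frac{\varphi^{(j)}(r)}{j!}L^j=\int_0^1\varphi(r+yL)\,dy-\frac16\varphi'(r)L .
\end{equation}
Define the series $L(\lambda,r)$ and $\sigma(\lambda,r)$ in $\epsilon$ by
\begin{equation}\label{sigma}
L=\epsilon\lambda\,g(r,L),\qquad \sigma=r+L .
\end{equation}

\begin{Proposition}\label{Target}
If $P\ll\Lambda$ is a series of covectors, then
$$X(y;P,x+\xi)-x\ll\sigma(\Lambda,r),\qquad -1\leq y\leq1 .$$
If $|\epsilon|\|p\|\varphi(R)\leq R$, the series $X(y;p,x)$ converges absolutely and uniformly in $y$. Its sum stays within distance $R$ of $x$, and solves \eqref{trajectory} for the sum of the Taylor series of $\alpha$.
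\end{Proposition}

\subsection*{Proof of Proposition \ref{Target}}
For a function $f$ on $[-1,1]$, let $Kf$ be its primitive with mean zero. Then \eqref{trajectory} reads $X=q+\epsilon K(\alpha(X)p)$. As in \cite{CD}, we expand over rooted trees $\gamma$, which we take to be ordered:
\begin{equation}\label{Butcher}
X(y)=q+\sum_\gamma\epsilon^{|\gamma|}P_\gamma(y)F_\gamma(p,q).
\end{equation}
If the root of $\gamma$ carries the subtrees $\gamma_1,\dots,\gamma_j$, then
$$P_\gamma=K(P_{\gamma_1}\cdots P_{\gamma_j}),\qquad F_\gamma=\frac1{j!}D^j\alpha(q)(F_{\gamma_1},\dots,F_{\gamma_j})p .$$
Each polynomial $P_\gamma$ is even or odd, so we estimate it on $[0,1]$.

\begin{Definition}
A continuous function $f$ is {\bf admissible} if $\int_0^y|f|^k\leq y/(k+1)$ for all $y\in[0,1]$ and all integers $k\geq2$.
\end{Definition}

Letting $k\to\infty$ shows that an admissible function is bounded by $1$ on $[0,1]$. The functions $y$ and $1/\sqrt3$ are admissible, and so is any function dominated by an admissible one.

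\begin{Lemma}\label{envelopes}
With $\omega(y)=\frac32(y-y^3)$, the following functions are admissible:
\begin{align*}
E_0(y)&=y\max(y,1-y)+\tfrac12(1-y)^2,\\
E_1(y)&=3\int_0^yz\,\omega(z)\,dz+3\int_y^1(1-z)\,\omega(z)\,dz .
\end{align*}
\end{Lemma}

\begin{proof}
Each of these functions $E$ decreases on $[0,\frac12]$ and increases on $[\frac12,1]$. If $E(y)\leq E(0)$, the mean of $E^k$ over $[0,y]$ is at most $E(0)^k$. Otherwise $E\leq E(y)$ on $[0,y]$ and $E\geq E(y)$ on $[y,1]$, so this mean is at most $\int_0^1E^k$. The values $E_0(0)=\frac12$ and $E_1(0)=\frac{21}{40}$ are less than $1/\sqrt3$. It remains to show that $\int_0^1E^k\leq1/(k+1)$.

We have $\max E_1=E_1(1)=\frac35$ and $\int_0^1E_1=\frac9{20}$. Hence $\int_0^1E_1^k\leq\frac9{20}(\frac35)^{k-1}\leq\frac1{k+1}$.

The function $E_0$ equals $\frac12(1-y^2)$ on $[0,\frac12]$ and $\frac12(3y^2-2y+1)\leq y$ on $[\frac12,1]$. This gives $\int_0^1E_0^2=\frac{61}{192}$. Let $m(z)=|\{E_0>z\}|-(1-z)$. Then $m\geq0$ on $[0,\frac38]$ and $m\leq0$ on $[\frac12,1]$. In between $m$ decreases, because $|E_0'|\leq\frac12$ on $[0,\frac12]$. So $m$ changes sign at a single point $z_*$, and
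$$\int_0^1E_0^k-\frac1{k+1}=\int_0^1kz^{k-1}m(z)\,dz\leq kz_*^{k-2}\int_0^1z\,m(z)\,dz .$$
The last integral equals $\frac12(\frac{61}{192}-\frac13)<0$.
\end{proof}

\begin{Lemma}\label{chains}
Let $f$ be an even or odd polynomial with $\int_0^y|f|\leq y$ on $[0,1]$. Then $3^mK^{m+1}f$ is admissible for every $m\geq0$.
\end{Lemma}

\begin{proof}
For odd $u$ and $y\in[0,1]$ we have
\begin{align}
Ku(y)&=\int_0^yz\,u(z)\,dz-\int_y^1(1-z)\,u(z)\,dz,\label{K1}\\
K^2u(y)&=-\int_0^1\min(y,z)\big(1-\max(y,z)\big)u(z)\,dz .\label{K2}
\end{align}

We first claim that if $u$ is odd and $|u|\leq\omega$ on $[0,1]$, then every $3^iK^iu$ is admissible. For $i=0$, use $\max\omega=1/\sqrt3$. For $i=1$, \eqref{K1} gives $|3Ku|\leq E_1$. For $i\geq2$, write $u=\sum u_n\sin n\pi y$. Then $\sum u_n^2\leq2\int_0^1\omega^2=\frac{12}{35}$, and by the Cauchy--Schwarz inequality
$$|3^iK^iu|^2\leq\frac{12}{35}\sum_{n\geq1}\Big(\frac3{n\pi}\Big)^{2i}\leq\frac{12}{35}\cdot\frac{81}{90}<\frac13 .$$
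This proves the claim.

Suppose that $f$ is even. Then $u=Kf=\int_0^yf$ is odd and $|u|\leq y$, so $u$ is admissible. Formulas \eqref{K1} and \eqref{K2} give
$$|3Ku|\leq\tfrac12-\tfrac32y^2+2y^3\leq E_0,\qquad |9K^2u|\leq\omega .$$
Lemma \ref{envelopes} and the claim conclude this case.

Suppose that $f$ is odd. The hypothesis implies $\int_0^1\kappa|f|\leq\int_0^1\kappa$ for every nonincreasing $\kappa\geq0$. The kernel in \eqref{K1} is dominated by the function $\kappa(z)$ equal to $\max(y,1-y)$ for $z\leq y$ and to $1-z$ for $z>y$. Hence $|Kf|\leq E_0$. The kernel in \eqref{K2} is dominated by $\kappa(z)=y(1-\max(y,z))$, whose integral is $\frac12(y-y^3)$. Hence $|3K^2f|\leq\omega$, and the claim applies again.
\end{proof}

Let $c_\gamma=\prod_vc_{j(v)}$, where $j(v)$ is the number of children of the vertex $v$. We show by induction that $P_\gamma/c_\gamma$ is admissible. Starting from the root, $\gamma$ consists of a chain of $m\geq0$ vertices with one child, followed by a vertex with subtrees $\gamma_1,\dots,\gamma_j$, where $j\neq1$. Thus
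$$P_\gamma/c_\gamma=3^mK^{m+1}f,\qquad f=(j+1)\prod_{i=1}^jP_{\gamma_i}/c_{\gamma_i}.$$
If $j=0$, then $f=1$. If $j\geq2$, H\"older's inequality gives $\int_0^y|f|\leq y$. In both cases Lemma \ref{chains} applies.

In particular $|P_\gamma|\leq c_\gamma$ on $[-1,1]$. The sum in \eqref{Butcher}, evaluated at $(P,x+\xi)$, is therefore majorized by
$$\sum_\gamma\prod_v\epsilon\Lambda\,c_{j(v)}\frac{\varphi^{(j(v))}(r)}{j(v)!}=L(\Lambda,r).$$
Finally, if $|\epsilon|\|p\|\varphi(R)\leq R$, then $|\epsilon|\|p\|g(0,R)\leq R$. So the sum of $L(\|p\|,0)$ at $|\epsilon|$ is at most $R$. We may then substitute \eqref{Butcher} in the Taylor series of $\alpha$ and integrate termwise. \qed

\section{Convergence of the universal generating function}\label{main}

\begin{Proposition}\label{Convergence}
If \eqref{domain} holds, then $\sum_{n\geq1}|\epsilon^nS_n|\leq R\min(\|p_1\|,\|p_2\|)$.
\end{Proposition}

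\subsection*{Proof of Proposition \ref{Convergence}}
Every Kontsevich tree has an aerial vertex without incoming edges. So all $S_n$ vanish at $x$ if $\alpha(x)=0$. We may thus assume that $a_0$, $\epsilon$, $p_1$ and $p_2$ are nonzero. Since both equations \eqref{HJ} are available, we may also assume $\|p_1\|\leq\|p_2\|$.

The function $|\epsilon|(\|p_1\|+\|p_2\|)\varphi$ has a first fixed point $R_0\in(0,R]$, where its left derivative is at most $1$. Dividing the norm of $\R^d$ by $R_0$ moves this fixed point to $1$ and multiplies the $\|p_i\|$ by $R_0$. By the homogeneity of $S_n$ in $\alpha$ and in $(p_1,p_2)$, we are reduced to the case
\begin{equation}\label{normal}
\varphi(1)=1,\qquad\varphi'(1)\leq1,\qquad\|p_2\|=\rho\in[\tfrac12,1),\qquad\|p_1\|=1-\rho .
\end{equation}
We must show that $\sum_{n\geq1}|S_n|\leq1-\rho$.

\begin{Lemma}\label{comparison}
Suppose that $\bar\lambda,\bar r\geq0$ are continuous on $[\rho,1]$ and that, at $\epsilon=1$,
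\begin{equation}\label{super}
\bar\lambda(v)\geq\rho+\int_\rho^v\sigma_r(\bar\lambda,\bar r),\qquad
\bar r(v)\geq\int_v^1\sigma_\lambda(\bar\lambda,\bar r).
\end{equation}
Then $\sum_{n\geq1}|S_n|\leq(1-\rho)\,\sigma(\bar\lambda(1),0)|_{\epsilon=1}$.
\end{Lemma}

\begin{proof}
Let $\hat p=p_1/\|p_1\|$ and
$$F(v,\xi)=S\big((v-\rho)\hat p,p_2,x+\xi\big)-\langle(v-\rho)\hat p+p_2,x\rangle .$$
By \eqref{HJ}, $\partial_vF=\langle\hat p,t(\nabla_\xi F,x+\xi)-x\rangle$, and $F(\rho,\xi)=\langle p_2,\xi\rangle$. Let $W$ be the formal solution of
$$\partial_vW=\sigma(W_r,r),\qquad W(\rho,r)=\rho r .$$
Since $\sigma=r+O(\epsilon)$, it is determined order by order. Its coefficients are nonnegative and nondecreasing in $v\geq\rho$. Proposition \ref{Target} and induction on the order in $\epsilon$ give $F\ll W$.

Let $(\lambda(v),r(v))$ be the series in $\epsilon$ that solve \eqref{super} with equalities. They exist because $\sigma_r=1+O(\epsilon)$ and $\sigma_\lambda=O(\epsilon)$, and we have $r=O(\epsilon)$. Their coefficients are nonnegative, and their sums at $\epsilon=1$ are bounded by $(\bar\lambda,\bar r)$. The difference $\delta(v)=W_r(v,r(v))-\lambda(v)$ vanishes at $v=\rho$, and
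$$\delta'=\big(\sigma_\lambda(W_r,r)-\sigma_\lambda(\lambda,r)\big)W_{rr}+\sigma_r(W_r,r)-\sigma_r(\lambda,r)$$
is divisible by $\epsilon\delta$. Hence $\delta=0$. At $\epsilon=1$ we obtain
$$W_r(v,0)\leq W_r(1,0)=\lambda(1)\leq\bar\lambda(1).$$
The Lemma follows from $\sum|S_n|\leq W(1,0)=\int_\rho^1\sigma(W_r(v,0),0)\,dv$.
\end{proof}

We look for $(\bar\lambda,\bar r)$ along the segment $(r,L)=(1-\tau,\tau)$, $0\leq\tau\leq1$. By \eqref{normal}, $g$ is $C^1$ on the triangle $r,L\geq0$, $r+L\leq1$. Put
$$h(\tau)=1-\int_0^1\varphi(1-\tau y)\,dy,\qquad b(\tau)=\frac\tau6\varphi'(1-\tau).$$
On the segment, \eqref{g} gives
\begin{equation}\label{segment}
g=1-h-b,\qquad g-\tau g_L=1-2h .
\end{equation}
We can write $(h,b)=\sum_{k\geq1}ka_k\,(h_k,b_k)$, where $\sum ka_k\leq1$ and
$$h_k(\tau)=\frac1k\int_0^1\big(1-(1-\tau y)^k\big)dy,\qquad b_k(\tau)=\frac\tau6(1-\tau)^{k-1}.$$
Each $h_k$ is increasing and concave, with $h_k\leq\tau/2$ and $h_k(1)=1/(k+1)$. It follows that $g\geq1-\frac23\tau$, and that $h<\frac12$ since $a_1<1$. The sequence $(c_j)$ is nonincreasing, so $(h+b)'=g_r-g_L\geq0$. Define
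$$\ell(\tau)=\frac\tau{1-h-b},\qquad I(\tau)=\frac{1-2h}{(1-h-b)^2}>0 .$$
The function $\ell$ is increasing, and $\ell(\tau_0)=\frac12$ for some $\tau_0\in[\frac38,\frac12]$.

\begin{Lemma}\label{time}
We have $\int_{\tau_0}^1I\geq\frac12$.
\end{Lemma}

\begin{proof}
The definition of $\tau_0$ gives
$$1-\tau_0=\tfrac12+\tfrac12(h+b)(\tau_0)\geq\tfrac12+\tfrac12(h+b)(\tfrac38).$$
By the inequality of arithmetic and geometric means, $I+2g\geq3(1-2h)^{1/3}$. Thus
$$1-I\leq\psi(h)-2b,\qquad\text{where}\quad\psi(h)=3-2h-3(1-2h)^{1/3}.$$
The series $\psi(h)=\frac43h^2+\cdots$ has nonnegative coefficients. It suffices to prove
\begin{equation}\label{convex}
\int_{3/8}^1\big(\psi(h)-2b\big)_+\,d\tau\leq\tfrac12(h+b)(\tfrac38).
\end{equation}
The left side is convex in $(h,b)$ and vanishes at $0$, and the right side is linear. So we need only check \eqref{convex} for each $(h_k,b_k)$.

For $k=1$ the right side is $\frac18$. With $1-\tau=z^3$ we have
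$$\psi(h_1)-2b_1=\tfrac13(1-z)(5-4z-4z^2),$$
which is positive for $z<z_0=(\sqrt6-1)/2$. The left side equals $z_0^3(\frac53-\frac94z_0+\frac23z_0^3)$, which is less than $0.111$.

For $k=2$ the right side is $\frac{13}{128}>0.101$. Here $h_2=\frac\tau2-\frac{\tau^2}6\leq\frac13$, so $\psi(h_2)\leq9\psi(\frac13)h_2^2\leq2.28\,h_2^2$. Since $\int_{3/8}^1h_2^2<0.0437$, the left side is less than $0.1$.

For $k=3$ we have $h_3(\frac38)>0.145$ and $b_3(\frac38)>0.024$, so the right side exceeds $0.08$. The left side is at most $\frac58\psi(\frac14)<0.075$.

For $k\geq4$ we have $h_k\leq\frac15$, so $\psi(h_k)\leq5\psi(\frac15)h_k\leq0.35\,h_k$. By concavity, $h_k(\tau)\leq\frac83\tau h_k(\frac38)$ for $\tau\geq\frac38$. The left side is at most $0.35\cdot\frac{55}{48}h_k(\frac38)<\frac12h_k(\frac38)$.
\end{proof}

Now set $\epsilon=1$ and $(\lambda,r)=(\ell(\tau),1-\tau)$. Since $\tau=\lambda g(r,\tau)$, the sum of $L$ is at most $\tau$, and so $\sigma\leq1$. Differentiate \eqref{sigma} and sum the resulting geometric series. Evaluating $g$ and its derivatives at $(1-\tau,\tau)$ and using \eqref{segment}, we find $\lambda g_L<1$ and
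$$\sigma_\lambda\leq\frac g{1-\lambda g_L}=\frac1I,\qquad
1\leq\sigma_r\leq1+\frac{\lambda g_r}{1-\lambda g_L}=\frac{\ell'}I .$$
By Lemma \ref{time}, the equation $v=\frac12+\int_{\tau_0}^{\tau(v)}I$ defines $\tau(v)\in[\tau_0,1]$ for all $v\in[\frac12,1]$. Put $\bar\lambda(v)=\ell(\tau(v))$ and $\bar r(v)=1-\tau(v)$. Then
$$\bar\lambda(\tfrac12)=\tfrac12,\qquad\bar\lambda'\geq\sigma_r\geq1,\qquad-\bar r'\geq\sigma_\lambda,\qquad\bar r(1)\geq0 .$$
Hence $\bar\lambda(\rho)\geq\rho$ and \eqref{super} holds. Since $\sigma(\bar\lambda(1),0)\leq\sigma(\bar\lambda(1),\bar r(1))\leq1$, Lemma \ref{comparison} completes the proof. \qed

\section{Convergence tree by tree}\label{trees}

A graph $\Gamma\in T_{n,2}$ has $n$ numbered aerial vertices and two ground vertices. Each aerial vertex sends an ordered pair of edges to two other vertices, and the edges between aerial vertices form a tree. To obtain $\hat B_\Gamma$, place $D^k\alpha(x)$ at each aerial vertex with $k$ incoming edges, place $p_1$ or $p_2$ on each of the $n+1$ ground edges, and contract. The weight $W_\Gamma$ is $(2\pi)^{-2n}$ times the integral of the product of the forms $d\vartheta(z_v,z_w)$ over the edges $v\to w$. Here $\vartheta(z,w)=\arg\frac{w-z}{w-\bar z}$, the aerial points range over the upper half-plane $\mathcal H$, and the ground points are $0$ and $1$.

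\begin{Proposition}\label{Absolute}
If $|\epsilon|(\|p_1\|+\|p_2\|)\varphi(R)\leq R/2$, then
$$\sum_{n\geq1}\frac{|\epsilon|^n}{n!}\sum_{\Gamma\in T_{n,2}}|W_\Gamma\hat B_\Gamma|\leq\frac R2\big(\|p_1\|+\|p_2\|\big).$$
\end{Proposition}

The bound $|W_\Gamma|\leq4^n$ of \cite{D} comes from counting preimages of the angle map, as in \cite{ADS}. We first sharpen it.

\begin{Lemma}\label{weights}
For $\Gamma\in T_{n,2}$ we have $|W_\Gamma|\leq2^{-n}$.
\end{Lemma}

\begin{proof}
Let $a\neq b$ in $\C$. On each side of the line through $a$ and $b$, the angles at $a$ and $b$ of the triangle $abz$ are coordinates for $z$. They range over a triangle of area $\pi^2/2$. Hence $\int_\C|d\arg(z-a)\wedge d\arg(z-b)|=\pi^2$. Now $d_z\vartheta(z,a)=d\arg(z-a)+d\arg(z-\bar a)$. Expanding, and using the symmetry $z\mapsto\bar z$, we get
$$\int_{\mathcal H}|d_z\vartheta(z,a)\wedge d_z\vartheta(z,b)|\leq\tfrac12\cdot4\pi^2 .$$
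Order the aerial vertices so that each edge goes to an earlier vertex or to the ground. The Jacobian of the angles is then block triangular. Integrating its absolute value from the last vertex to the first gives a factor at most $\frac12(2\pi)^2$ at each step.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Absolute}]
Assume $\epsilon>0$ and $a_0>0$, and put $N=\|p_1\|+\|p_2\|$. Contracting from the leaves shows that $|\hat B_\Gamma|$ is at most the product of the norms of its factors. We therefore give weight $\frac\epsilon2\varphi^{(k)}(0)$ to an aerial vertex with $k$ incoming edges, and weight $N$ to a ground edge.

Let $r$ be the exponential generating series of the trees with one marked ground edge, whose weight is omitted. Let $y-N$ be that of the trees with one additional incoming edge. Decomposing at the vertex that carries the distinguished edge gives
$$r=\epsilon\varphi(r)y,\qquad y=N+\frac\epsilon2\varphi'(r)y^2 .$$
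Each tree has at least two ground edges, so our sum is at most $Nr/2$.

By the mean value theorem, $(r^2/\varphi)'(r_0)=R/\varphi(R)$ for some $r_0\in(0,R)$. Put $y_0=r_0/(\epsilon\varphi(r_0))$. Then
$$y_0-\frac\epsilon2\varphi'(r_0)y_0^2=\frac R{2\epsilon\varphi(R)}\geq N .$$
So $(r_0,y_0)$ is a supersolution, and $r\leq R$.
\end{proof}

\begin{Corollary}\label{analytic}
If $\alpha$ is real analytic and \eqref{domain} is strict at $(p_1,p_2,x)$, then \eqref{S} converges uniformly on a complex neighborhood of this point.
\end{Corollary}

\begin{proof}
For $x'$ near $x$ we have $\|\alpha\|_{x',R-\|x'-x\|}\leq\|\alpha\|_{x,R}$. Proposition \ref{Convergence}, with a slightly larger $|\epsilon|$, gives $|\epsilon^nS_n|\leq C\kappa^n$ on a real neighborhood, with $\kappa<1$. The proof of Proposition \ref{Absolute} also works over $\C$. Applied with a small parameter, it gives $|\epsilon^nS_n|\leq C^n$ on a complex neighborhood. Now apply the two-constants theorem on half-discs in complexified real lines. It gives geometric decay on a smaller complex neighborhood.
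\end{proof}

\section{Optimality of the radius and of the hypothesis}\label{optimal}

\begin{Proposition}\label{Sharp}
Fix a norm on $\R^d$, $d\geq2$, and let $C>1$. There are a polynomial Poisson structure $\alpha$ and covectors $p_1,p_2$, with any prescribed positive ratio of norms, such that $(\|p_1\|+\|p_2\|)\|\alpha\|_{0,1}<C$ and the sequence $S_n(p_1,p_2,0)$ is unbounded.
\end{Proposition}

\begin{proof}
Choose a constant bivector of rank two and norm one, and two unit covectors on which it takes the value $1$. In suitable linear coordinates these are $\partial_1\wedge\partial_2$, $dx^1$ and $dx^2$. Let $f$ be an even entire function, positive on $\R$. Consider
$$\alpha=f(x^1)\,\partial_1\wedge\partial_2,\qquad p_1=\rho_1dx^2+\theta\,dx^1,\qquad p_2=\rho_2dx^2,$$
with $\rho_1,\rho_2>0$. In a nonzero term of $\hat B_\Gamma$, each aerial vertex has one edge with index $2$, and this edge goes to the ground. Exactly one ground edge then has index $1$, so $S_n$ is proportional to $\theta$.

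Let $Y$ be the odd solution of $Y'=f(Y)$. For $p=(\rho_1+\rho_2)dx^2$ and $q=0$, the solution of \eqref{trajectory} has first component $Y(\epsilon(\rho_1+\rho_2)y)$. By Lemma \ref{Karasev},
$$S_\epsilon(p_1,p_2,0)=\frac\theta{2\rho_1}\int_{\rho_2-\rho_1}^{\rho_2+\rho_1}Y(\epsilon v)\,dv .$$
For $\theta\neq0$, the radius of this series in $\epsilon$ is that of $Y$ divided by $\rho_1+\rho_2$. The radius of $Y$ is at most its blow-up time. So the terms $\epsilon^nS_n$ are unbounded when
\begin{equation}\label{blowup}
|\epsilon|(\rho_1+\rho_2)>\int_0^\infty\frac{dz}{f(z)} .
\end{equation}
Take $f(z)=1+z^k/k$ with $k$ even. As $k\to\infty$, both this integral and $\|\alpha\|_{0,1}=1+1/k$ tend to $1$. It remains to choose $\theta$ small, $1<\rho_1+\rho_2<C$ with the required ratio of norms, and $k$ large.
\end{proof}

\begin{Example}\label{dimension}
Assume the componentwise bound $|\partial^\beta\alpha^{ij}(x)|\leq M^{|\beta|+1}$ of \cite{D}. For the maximum norm on $\R^d$ we have $\|\alpha\|_{x,R}\leq Me^{dMR}$. Taking $R=1/(dM)$, we get convergence for
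$$|\epsilon|\big(\|p_1\|_{\ell^1}+\|p_2\|_{\ell^1}\big)\leq\frac1{e\,d\,M^2}.$$
On the other hand, the Poisson structure
$$\alpha=M\cosh\big(M(x^1+\dots+x^{d-1})\big)\,(\partial_1+\dots+\partial_{d-1})\wedge\partial_d$$
satisfies the bound at $0$. After a linear change of coordinates it has the form above, with $f(z)=(d-1)M\cosh Mz$ and with $x^d$ as second coordinate. By \eqref{blowup}, the radius $1/(edM^2)$ cannot be replaced by any number greater than $\pi/(2(d-1)M^2)$.
\end{Example}

\begin{Example}\label{sup}
Give $\R^4$ the maximum norm in the coordinates $(u,v,w,z)$. Let $k(w)=10^{-4}/(1.01-w)$ and
$$\alpha=\big(\partial_w+u\,\partial_v+k'(w)\partial_z\big)\wedge(\partial_u+w\,\partial_v).$$
The two vector fields commute, so $\alpha$ is Poisson. It is holomorphic, with $\|\alpha\|\leq1$, on the closed unit polydisc. Take $p_1=\frac15dv+\theta\,dz$ and $p_2=\frac45du$. Rescaling $(u,v)$ by a factor multiplies $\alpha$ by the same factor. So $S_n(p_1,p_2,0)$ has degree $n$ in the $du$ and $dv$ components, and degree one in $\theta$. Thus $S_\epsilon(p_1,p_2,0)=\theta q_1^z$, where $q_1=\nabla_{p_1}S$ is evaluated at $\theta=0$.

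For $p=\mu\,du+\nu\,dv$ and $a=\epsilon\nu$, equation \eqref{trajectory} gives $u'=-au$, $v'=\epsilon\mu u$ and $w'=\epsilon\mu+aw$. Substitution in \eqref{HJ}, which determines $S$ order by order, shows that
$$S(\nu\,dv,\tfrac45du,\cdot)=\tfrac45\beta u+\nu v,\qquad\beta=\frac{2a}{1-e^{-2a}} .$$
Set $\nu=\frac15$. The trajectories of $(p_3,0)$ and $(p_1,q_1)$ have the same end point, so their $w$ components are
$$w_3(y)=4\beta\big(\beta e^{a(y-1)}-1\big),\qquad w_1(y)=4\beta(\beta-1)e^{a(y-1)} .$$
The function $z-k(w)$ is a Casimir. Hence $q_1^z=\frac12\int_{-1}^1\big(k(w_1)-k(w_3)\big)dy$.

At $\epsilon=1$ we have $\beta>1.21$. So the common end value $4\beta(\beta-1)$ first reaches the pole $1.01$ at some $\epsilon_0<1$. There $0<w_1'(1)<w_3'(1)$, so $q_1^z$ tends logarithmically to $+\infty$ as $\epsilon\uparrow\epsilon_0$. For $\epsilon_0<\epsilon<1$ and small $\theta\neq0$, the series therefore diverges, although $\epsilon(\|p_1\|+\|p_2\|)<1$.
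\end{Example}

\begin{Proposition}\label{Converse}
Let $\alpha$ be smooth, with $\alpha(x)$ invertible, and let $\epsilon\neq0$. The series $S_\epsilon(\cdot,\cdot,x)$ and $\nabla_xS_\epsilon(\cdot,\cdot,x)$ converge on a neighborhood of $0$ if and only if the Taylor series of $\alpha$ at $x$ converges.
\end{Proposition}

\begin{proof}
If the Taylor series converges, apply Corollary \ref{analytic} to its sum.

Conversely, take $x=0$. By Baire's theorem, the homogeneous terms of the two series are uniformly bounded on some ball. The coefficients of a polynomial of degree $m$ that is bounded by $1$ on a fixed ball are $O(C^m)$. So both series are convergent power series in $(p_1,p_2)$. The same then holds for $q_1$, $p_3$ and $t(p,0)=\nabla_{p_1}S(0,p,0)$.

Regard $t$ as a formal power series in $(p,q)$. By \eqref{groupoid}, the series $t(p_1,q_1)=t(p_3,0)$ converges. Since $q_1=\epsilon\alpha(0)p_2+\cdots$, the map $(p_1,p_2)\mapsto(p_1,q_1)$ has a convergent inverse. Therefore $t(p,q)$ converges. Its part linear in $p$ is the Taylor series of $\epsilon\alpha(q)p$.
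\end{proof}

Invertibility cannot be dropped. For $\alpha=f(x^3)\,\partial_1\wedge\partial_2$ with any smooth $f$, the series \eqref{S} stops at $n=1$.

\end{document}
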